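\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}}

\title{Aperiodic and Uniform Local Rules\\ for Planar Rhombus Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an irrational planar octagonal tiling either is determined by its subperiods or shares its patterns of any given size with a {\em periodic} tiling.
In {\em every codimension}, we give an effective characterization of the planar rhombus tilings whose local rules bound the fluctuations of {\em finite} patches; for all the others, the fluctuations grow at least like a power of the radius.
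An example shows that, in high codimension, weak local rules alone do not imply determination by subperiods.
\end{abstract}

\section{Introduction}

Rhombus tilings obtained by cut and projection are a standard model of quasicrystals \cite{BG,dB}.
Since atoms interact at short range, one would like to know which of them are enforced by their patterns of bounded size, that is, by {\em local rules}.

When tiles can be decorated, this is a matter of computability \cite{FS}.
Without decorations, it is a matter of algebra.
Levitov \cite{Lev} introduced {\em weak} local rules, which tolerate bounded fluctuations, and found them for most quadratic slopes.
The $k$-fold tilings have such rules exactly when $4$ does not divide $k$ \cite{Soc,Bur,BF15a}, and Le \cite{Le} proved that they only exist for algebraic slopes.
B\'edaride and Fernique settled the octagonal case: an irrational plane of $\R^4$ has weak local rules if \cite{BF15b} and only if \cite{BF17} it is determined by its subperiods.
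They raised the question of higher codimensions.
There, \cite{BF20} characterizes the generic slopes that patterns single out among cut and project tilings, and \cite{KK} gives a homological condition which suffices to lock the slope.
We strengthen the theorem of \cite{BF17} in two directions.

Here are the notions involved (see Section~\ref{sec:settings} for details).
A tiling by rhombi with $n$ edge directions lifts to a surface of $\R^n$.
Fix a cut and project tiling whose lift follows a plane $E$.
A tiling, or a finite patch, is {\em $r$-legal} if its patterns of radius $r$ occur in this tiling.
Its {\em fluctuation} is the extent of its lift in the directions orthogonal to $E$.
The plane $E$ has {\em weak local rules} if, for some $r$, the $r$-legal tilings have uniformly bounded fluctuation.
Let $\Phi_r(R)$ be the largest fluctuation, over the central disc of radius $R/2$, of an $r$-legal patch of radius $R$.
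We say that $E$ has {\em uniform local rules} if some $\Phi_r$ is bounded.

On the algebraic side, a {\em subperiod} is a rational direction of the projection of $E$ onto three coordinates.
The {\em hull} of $E$ is the smallest rational subspace containing it, and the {\em rank} of $E$ is the dimension of its hull.
The plane $E$ is {\em determined by its subperiods} if it is isolated among the planes of its hull which have these subperiods.
It is determined {\em to first order} if this still holds for the linearized equations.

Our first result replaces the existence of weak local rules by mere aperiodicity.
It applies in particular to every irrational plane of $\R^4$.

\begin{theorem}\label{th:four}
For an irrational plane $E\subset\R^n$ of rank at most four, the following are equivalent:
\begin{enumerate}
\item[(i)] for some $r$, no $r$-legal tiling is periodic;
\item[(ii)] $E$ has weak local rules;
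\item[(iii)] $E$ has uniform local rules;
\item[(iv)] $E$ is determined by its subperiods.
\end{enumerate}
When they hold, $E$ is defined over a quadratic field.
\end{theorem}

For $n=4$, the equivalence of (ii) and (iv) is the result of \cite{BF15b,BF17}.
The main new point is that (i) implies (iv).
It tells exactly which of these tilings are periodically approximable in the sense of Beckus \cite{Bec16}, as the Ammann--Beenker tiling is known to be \cite{Bec26}.
This implication fails in rank five (Section~\ref{sec:four}).

Our second result holds in every codimension.

\begin{theorem}\label{th:all}
Let $E$ be a plane of $\R^n$.
\begin{enumerate}
\item[(a)] If $E$ is determined to first order by its subperiods, then $\Phi_r$ is bounded for $r$ large enough.
\item[(b)] Otherwise, for every $r$ there is $c>0$ such that $\Phi_r(R)\geq cR^{1/6}$ for all large $R$.
\item[(c)] If $E$ is not determined by its subperiods, then (b) holds with $R^{1/3}$ in place of $R^{1/6}$.
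\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:char}
A plane of $\R^n$ has uniform local rules if and only if it is determined to first order by its subperiods.
It is determined by its subperiods as soon as $\Phi_r(R)=o(R^{1/3})$ for some $r$.
\end{corollary}

This characterization is effective: for an algebraic plane, it amounts to computing the rank of a matrix.
Since weak and uniform local rules agree for octagonal tilings, it extends the theorem of \cite{BF17} to every $n$.
The verbatim extension, in which only tilings of the whole plane are considered, is false:

\begin{theorem}\label{th:example}
There is a plane which has weak local rules and is not determined by its subperiods.
\end{theorem}

The quadratic bound of \cite{BF17} also has a counterpart for every $n$.
Call {\em degree} of a plane the degree of the field generated by the ratios of its Grassmann coordinates.
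The bound $\lfloor n/2\rfloor$ contemplated in \cite{BF17} fails for all $n\geq6$:

\begin{corollary}\label{cor:degree}
For $n\geq4$, the largest degree of a plane of $\R^n$ with uniform local rules lies between $2^{\lfloor n/2\rfloor-1}$ and $\frac{1}{n-1}\binom{2n-4}{n-2}$.
\end{corollary}

We do not know the optimal exponents in Theorem~\ref{th:all}, nor the least $n$ for which Theorem~\ref{th:example} holds.
We only treat two-dimensional tilings.

Section~\ref{sec:settings} gives the definitions.
Section~\ref{sec:enough} proves Theorem~\ref{th:all}(a).
Section~\ref{sec:few} constructs legal patches along tilted planes and proves the rest of Theorem~\ref{th:all}.
Section~\ref{sec:four} applies the same construction to Theorem~\ref{th:four}, and also proves Corollary~\ref{cor:degree}.
Section~\ref{sec:example} proves Theorem~\ref{th:example}.

\section{Settings}\label{sec:settings}

A {\bf plane} is a two-dimensional linear subspace of $\R^n$, $n\geq3$.
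Its {\bf Grassmann coordinates} $G_{ij}$ are the $2\times2$ minors of a basis.
As in \cite{BF17}, the plane $E$ under study is always {\bf nondegenerate}: no $G_{ij}$ vanishes.
It is {\bf irrational} if it contains no nonzero rational vector.
Let $\pi$ and $\pi'$ be the orthogonal projections onto $E$ and $E^\bot$.
Let $U$ be the hull of $E$, let $U_\Q=U\cap\Q^n$, and let $W=U\cap E^\bot$.
By Kronecker's theorem, $\pi'(U\cap\Z^n)$ is dense in $W$.

The {\bf tiles} are the translates of the parallelograms spanned by $\pi\vec e_i$ and $\pi\vec e_j$ (edge lengths play no role), and tilings of $E$ are edge-to-edge.
Replacing each edge $\pi\vec e_i$ by $\vec e_i$ gives the {\bf lift} of a tiling, or of a patch covering a disc.
We place it so that its vertices are in $\Z^n$ and $\pi$ maps it back onto the tiling.
A point $z$ is {\bf over} a set $B\subset E$ if $\pi z\in B$.
The {\bf fluctuation} over $B$ is the diameter of the image under $\pi'$ of the vertices over $B$.
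A tiling is {\bf periodic} if it has two independent periods.

For a triple $I=\{i<j<k\}$, write $y_I=(y_i,y_j,y_k)$ and
$$\lambda_I(y)=G_{jk}y_i-G_{ik}y_j+G_{ij}y_k .$$
These forms span the forms which vanish on $E$, and any such form involving only the coordinates in $I$ is a multiple of $\lambda_I$.
Since $E$ projects injectively into $\R^I$,
\begin{equation}\label{eq:norm}
|y|\leq C(|y_I|+|\pi'y|).
\end{equation}
Here and below, $C$ and $c$ are positive constants which may change from line to line.

A point $w\in E^\bot$ is {\bf regular} if $\lambda_I(w)\notin\lambda_I(\Z^n)$ for all $I$.
The unit squares with vertices in
$$V(w)=\Z^n\cap(w+E+[0,1]^n)$$
then form the lift of a {\bf cut and project tiling} $\mathcal T(w)$ \cite{dB,BG}.
The facets of the {\bf window} $\pi'([0,1]^n)$ are given by the $\lambda_I$.
Hence, if $c_I^-,c_I^+\in\{0,1\}^n$ minimize and maximize $\lambda_I$, an integer point $z$ is in $V(w)$ if and only if
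\begin{equation}\label{eq:window}
\lambda_I(z-c_I^--w)>0>\lambda_I(z-c_I^+-w)\qquad\textrm{for all }I.
\end{equation}
The {\bf shadow} $V(w)_I\subset\Z^I$ is defined by the $I$-th of these conditions alone.
Indeed, a point satisfying it lies in $(w+x)_I+(0,1)^I$ for some $x\in E$, so it is the projection of the vertex $\lceil w+x\rceil$.

We fix a regular point $\gamma$.
A patch is {\bf $r$-legal on $D$}, where $D$ is a disc or the whole of $E$, if for each $x\in D$ its tiles meeting the closed disc $B(x,r)$ are those of some translate of $\mathcal T(\gamma)$.
For every regular $w\in\gamma+W$, the tiling $\mathcal T(w)$ is $r$-legal for all $r$, by density and because each finite part of $V(w)$ is stable under small changes of $w$.

\begin{definition}[local rules]
The plane $E$ has {\em weak local rules} if, for some $r$, the fluctuations of the $r$-legal tilings are uniformly bounded.
Let $\Phi_r(R)$ be the supremum of the fluctuations over $B(x,R/2)$ of the patches which are $r$-legal on $B(x,R)$.
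The plane $E$ has {\em uniform local rules} if $\Phi_r$ is bounded for some $r$.
\end{definition}

A {\bf subperiod} of type $I$ is a nonzero $p\in\Z^I$ with $\lambda_I(p)=0$.
This is a linear equation on Grassmann coordinates, and a plane {\bf has the subperiods of $E$} if it satisfies all these equations.
A triple $I$ is {\bf free}, {\bf resonant} or {\bf rational} according as it has $0$, $1$ or $2$ independent subperiods.
The form $\lambda_I$ vanishes on $U$ exactly when $I$ is rational, and then every plane of $U$ has the subperiods of type $I$.

For a resonant $I$, fix a subperiod $p_I$ and let $q_I$ be the vector of $E$ with $(q_I)_I=p_I$.
The forms on $\R^I$ which vanish at $p_I$ make up a rational plane $P_I$ containing $\lambda_I$, and restriction to $U$ is injective on $P_I$.
A plane has the subperiod $p_I$ if and only if some nonzero form of $P_I$ vanishes on it.

The planes of $U$ near $E$ are the graphs $E_A=\{x+Ax: x\in E\}$ of small linear maps $A:E\to W$.
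Complete each resonant $\lambda_I$ into a basis $(\lambda_I,\beta_I)$ of $P_I$; the kernel of $\beta_I$ on $E$ is $\R q_I$.
For $\theta\in\{0,1\}$, consider the condition
\begin{equation}\label{eq:def}
\lambda_I\circ A\ \textrm{ is a multiple of }\ \beta_I\circ(\mathrm{id}+\theta A)\ \textrm{ for each resonant }I.
\end{equation}
For $\theta=1$ and $A$ small, it says that $E_A$ has the subperiods of $E$.
For $\theta=0$, it is the linearized system $\lambda_I(Aq_I)=0$.
In both cases it does not depend on the choice of $\beta_I$.

\begin{definition}[determination]
The plane $E$ is {\em determined by its subperiods} if $A=0$ is an isolated solution of \eqref{eq:def} for $\theta=1$.
It is determined {\em to first order} if $A=0$ is the only solution for $\theta=0$.
\end{definition}

The second property implies the first.
We work inside the hull because local rules always enforce it (Lemma~\ref{lem:phase}).
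This makes no difference when $U=\R^n$, nor for irrational planes of $\R^4$ (Section~\ref{sec:four}).

\section{Enough subperiods}\label{sec:enough}

In this section we prove Theorem~\ref{th:all}(a).
A legal patch locally looks like $\mathcal T(w)$ for a slowly varying $w$, and each subperiod keeps one coordinate of $w$ nearly constant along one direction.
This observation underlies \cite{Lev,Soc,BF15b}.
We turn it into an estimate which holds on every disc.
Constants in this section do not depend on $r$.

\begin{lemma}\label{lem:sign}
There is $C$ with the following property.
Let $w,w'$ be regular and let $V(w)$ and $V(w')$ coincide over $B(x,s)$, where $s\geq C$.
Then $\lambda_I(z-w)$ and $\lambda_I(z-w')$ have the same sign for all $I$ and all $z\in\Z^n$ with $|z-x-w|\leq s/C$.
\end{lemma}

\begin{proof}
The two sets share a vertex, so $|w-w'|\leq\sqrt n$ and $|\lambda_I(w-w')|<\lambda_I(c_I^+-c_I^-)$.
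If the signs differ, then $(z+c_I^-)_I$ therefore belongs to exactly one of the two shadows.
By \eqref{eq:norm}, a vertex projecting onto it lies over $B(x,s)$ when $C$ is large enough.
This vertex belongs to only one of the two sets, a contradiction.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $\eta>0$ and let $r$ be large enough.
After an integer translation of its lift, any patch which is $r$-legal on $D$ has a {\em phase}: a Borel map $\varphi:D\to\gamma+W$ with regular values, such that the vertices of the lift over $B(x,r)$ are those of $V(\varphi(x))$, and
\begin{equation}\label{eq:lip}
|\varphi(x)-\varphi(x')|\leq\eta\,(|x-x'|+1).
\end{equation}
\end{lemma}

\begin{proof}
Over $B(x,r)$, the lift coincides with $V(\gamma)+m$ for some $m\in\Z^n$.
Take the first such $m$ in a fixed enumeration and set $\varphi(x)=\gamma+\pi'm$.

Let $|x-x'|\leq1$ and let $z_0$ be a vertex close to $x$.
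The numbers $\lambda_I(\varphi(x))$ and $\lambda_I(\varphi(x'))$ are at bounded distance from $\lambda_I(z_0)$.
By Lemma~\ref{lem:sign}, no number $\lambda_I(z_0+m)$ with $m\in\Z^n$ and $|m|\leq r/C$ separates them.
If $I$ is not rational, then $\lambda_I(\Z^n)$ is dense, so their difference tends uniformly to $0$ as $r$ grows.
If $I$ is rational, their difference lies in the discrete group $\lambda_I(\Z^n)$, so it is zero for $r$ large.
Thus $|\varphi(x)-\varphi(x')|\leq\eta$, which gives \eqref{eq:lip}.

Finally, $\Z^n$ projects onto a discrete subgroup of $U^\bot$.
For $r$ large, $\varphi$ thus takes its values in a single coset of $W$, which an integer translation maps onto $\gamma+W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}(a)]
Let $\eta$ be small and consider a patch which is $r$-legal on a disc $D$, with phase $\varphi$.
For a disc $B$, let $\omega(B)$ be the diameter of $\varphi(B)$, and let $2B$ and $B/2$ denote concentric discs.
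Each vertex $z$ over $D$ satisfies $|\pi'z-\varphi(\pi z)|\leq\sqrt n$, so it suffices to bound $\omega(D/2)$.
We may assume $d=\dim W\geq1$.

\step{Along a subperiod}
Let $B\subset D$ have radius $b$ and let $I$ be resonant.
We claim that, whenever $x$ and $x'=x+sq_I$ are in $B/2$,
\begin{equation}\label{eq:along}
|\lambda_I(\varphi(x)-\varphi(x'))|\leq m:=C(\eta\,\omega(B)+1).
\end{equation}
By \eqref{eq:lip} we may assume that $b$ exceeds a large constant, and by symmetry that $s\geq0$.
Start from a vertex $z_0$ close to $x$.
Suppose that the vertex $z_k$ is over $B$.
The shadow of $V(\varphi(\pi z_k))$ is invariant under $p_I$, so this set has a vertex $z_{k+1}$ with $(z_{k+1})_I=(z_k)_I+p_I$.
By \eqref{eq:norm} it is at bounded distance from $z_k$, hence it belongs to the lift.
Applying \eqref{eq:norm} to $z_{k+1}-z_0-(k+1)q_I$ gives
$$|\pi z_{k+1}-x-(k+1)q_I|\leq C(\omega(B)+1).$$
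Since $\omega(B)\leq\eta(2b+1)$, this is less than $b/2$.
The walk thus stays over $B$ up to $k=\lfloor s\rfloor$.
It then has $\lambda_I(z_k)=\lambda_I(z_0)$, and $\pi z_k$ is within $C(\omega(B)+1)$ of $x'$.
Now \eqref{eq:along} follows from \eqref{eq:lip}.

\step{Finite differences}
Put the center of $B$ at the origin and write $\Delta_h\psi(x)=\psi(x+h)-\psi(x)$.
We claim that $|\Delta_h^d\varphi(x)|\leq Cm$ for $|x|,|h|\leq b/K$, where $K$ is a large constant.

Consider a term $\Delta_{h_1}\cdots\Delta_{h_j}\Delta_h^{d-j}\varphi(y)$, where $j<d$, $h_i\in\R q_{I_i}$, and the forms $\lambda_{I_i}$ are independent on $W$.
Choose a nonzero $v\in W$ at which these forms vanish.
The vectors $q_I$ with $\lambda_I(v)\neq0$ span $E$.
Otherwise a nonzero form $\xi$ on $E$ would vanish on them, and $A=\xi(\cdot)v$ would solve the linearized system.
Write $h=h'+h''$ along two such vectors, with $|h'|,|h''|\leq C|h|$.
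The identity
$$\Delta_h\psi(y)=\Delta_{h'}\psi(y+h'')+\Delta_{h''}\psi(y)$$
splits our term into two terms of the same kind, with $j+1$ in place of $j$.

Starting from $j=0$, we reach $2^d$ terms with $j=d$, and all the points involved lie in $B/2$ if $K$ is large.
In each of these terms the $\lambda_{I_i}$ are coordinates on $W$.
Since differences commute, \eqref{eq:along} bounds each coordinate of the term by $2^dm$.
This proves the claim.

\step{Averaging}
Let $\chi$ be a smooth probability density supported in $B(0,b/K)$, with $\int|\nabla\chi|\leq C/b$, and set $\varphi_j(x)=\int\varphi(x+jh)\chi(h)\,dh$.
Averaging the previous claim over $h$ gives, on $B(0,b/K)$,
$$\varphi=\sum_{j=1}^d(-1)^{j+1}\binom dj\varphi_j+O(m).$$
By \eqref{eq:along}, $\lambda_I\circ\varphi$ is within $m$ of a function which is constant in the direction $q_I$.
The differential $A$ of $\varphi_j$ at any point of $B(0,b/K)$ therefore satisfies $|\lambda_I(Aq_I)|\leq Cm/b$ for all resonant $I$.
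First order determination gives $\|A\|\leq Cm/b$.
Hence
\begin{equation}\label{eq:inner}
\omega(B(0,b/K))\leq C(\eta\,\omega(B)+1).
\end{equation}

\step{Absorption}
Let $\Omega$ be the supremum of $\omega(B)$ over the discs with $2B\subset D$.
It is finite by \eqref{eq:lip}.
If such a disc $B$ has radius $b$ and $y\in B$, then $B(y,b/2)$ is again such a disc.
By \eqref{eq:inner}, $\omega(B(y,b/2K))\leq C(\eta\Omega+1)$.
Any two points of $B$ are joined by a chain of boundedly many of these small discs, so $\Omega\leq C(\eta\Omega+1)$.
For $\eta$ small, this yields $\omega(D/2)\leq\Omega\leq2C$.
\end{proof}

\section{Too few subperiods}\label{sec:few}

In this section we build legal patches which follow a tilted plane $E_A$.
By \eqref{eq:window}, a tiling is encoded by signs attached to the triples.
The doubtful signs of free triples are isolated and can be adjusted one cluster at a time.
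This is the isolation of flips exploited in \cite{Lev2,BF17}.
The signs of resonant triples are given by an explicit formula.
They can only conflict at a {\em coincidence} in the spirit of \cite{BF15a,BF20}, that is, at a linear relation between the affine functions whose signs we prescribe.
The most frequent coincidences turn out to survive the tilt, and a random translation avoids the other ones on a large disc.

Fix $r$, on which constants may now depend.
Given $A:E\to W$ of norm $\delta$ and $u$ in the unit ball of $W$, set
$$w(x)=\gamma+u+Ax,\qquad Z=\{z\in\Z^n: |\pi'z-w(\pi z)|\leq2\sqrt n\}.$$
A {\bf site} is a pair $(I,z)$ with $z\in Z$.
It has type $I$, it is located at $\pi z$, and it carries the affine function $a_{I,z}(w)=\lambda_I(z-w)$ on $\gamma+W$.
A point $w$ {\bf realizes} a sign given to this site if $a_{I,z}(w)$ is nonzero and has this sign.

\begin{proposition}\label{prop:repair}
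There are $\rho,\eta>0$ with the following property.
Let $\delta\leq\eta$ and $R\leq\infty$.
Assume that the resonant sites are given signs such that:
\begin{itemize}
\item[(H)] for each $x\in B(0,R+\rho)$, some $w\in\gamma+W$ with $|w-w(x)|\leq\eta$ realizes the signs of all the resonant sites located in $B(x,\rho)$.
\end{itemize}
Then there is a patch, $r$-legal on $B(0,R)$, whose lift has its vertices in $Z$.
If $R=\infty$, $E_A$ is rational and the signs are invariant under $E_A\cap\Z^n$, then this tiling can be chosen periodic.
\end{proposition}

\begin{proof}
By \eqref{eq:norm} there is $C_1$ such that, for small $\delta$, two points of $Z$ with the same $I$-coordinates are within distance $C_1$.
Set
$$s=r+2+\sqrt n,\quad N=\tbinom n3,\quad \rho=2(N+1)(C_1+2s),\quad \kappa=(\rho+3)\max_I\|\lambda_I\|.$$

\step{Clusters}
Call a free site $(I,z)$ {\em critical} if $|a_{I,z}(w(\pi z))|\leq\kappa\eta$.
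Let $(I,z)$ and $(I,z')$ be critical and located within distance $\rho$ of each other.
Then $|\lambda_I(z-z')|\leq3\kappa\eta$, and $z-z'$ ranges over a finite set.
For $\eta$ small this forces $\lambda_I(z-z')=0$, hence $z_I=z'_I$ because $I$ is free.
The two sites are thus within distance $C_1$.

Join two critical sites when their locations are within distance $2s$, and call the connected components {\em clusters}.
A cluster has diameter at most $N(C_1+2s)$.
Otherwise, follow a chain of joined sites until it first gets farther than this from its origin.
This chain has diameter at most $\rho$, so it is covered by $N$ sets of diameter at most $C_1$, one for each type.
Its diameter is then less than $N(C_1+2s)$, a contradiction.

\step{Signs}
Give each rational site the sign of its function, which is a nonzero constant.
Give each free site which is not critical the sign of $a_{I,z}(w(\pi z))$.
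By the choice of $\kappa$, this sign is realized by every $w$ within $2\eta$ of $w(x)$, for any $x\in B(\pi z,\rho)$.

For each cluster $K$ having a site located at some $x_K\in B(0,R+s)$, use (H) to choose a regular $w_K$, within $2\eta$ of $w(x_K)$, which realizes the resonant signs in $B(x_K,\rho)$.
Give the sites of $K$ the signs realized by $w_K$.

Let $x\in B(0,R)$.
The disc $B(x,s)$ meets at most one cluster $K$.
If it meets one, it lies in $B(x_K,\rho)$, and we set $w_x=w_K$.
If it meets none, let $w_x$ be a regular point close to the one given by (H) at $x$.
In both cases $w_x$ realizes all the signs in $B(x,s)$ and, for $\eta$ small, $|w_x-w(y)|\leq1$ for $y\in B(x,s)$.

\step{Tiling}
Let $V$ be the set of the $z\in\Z^n$ such that, for every $I$, the pairs $(I,z-c_I^-)$ and $(I,z-c_I^+)$ are sites with signs $+$ and $-$ respectively.
If $z\in V(w_x)$ is over $B(x,r+2)$, then $z-c\in Z$ for every $c\in\{0,1\}^n$.
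Hence, by \eqref{eq:window}, $V$ and $V(w_x)$ coincide over $B(x,r+2)$.
The unit squares with vertices in $V$ thus provide the patch.

In the periodic case, $E_A\cap\Z^n$ permutes the clusters, and it does so freely because they are bounded.
Choosing $w_{K+m}=w_K+\pi'm$ makes all the signs, hence $V$, invariant.
\end{proof}

We now choose the resonant signs.
A {\bf deformation} is a small solution $A$ of \eqref{eq:def}, together with the value of $\theta$.
We write $M=\mathrm{id}+\theta A$.
Let $\lambda$ be a nonzero multiple of a resonant form $\lambda_I$.
Its {\bf value space} $\lambda(\Q^n)=\lambda(U_\Q)$ has dimension two over $\Q$.
If this space is $\Q+\Q t$, then $\lambda=\alpha+t\beta$ for a rational basis $(\alpha,\beta)$ of $P_I$.
A deformation then defines a {\bf shift} $e=O(\delta)$ by
\begin{equation}\label{eq:shift}
\lambda\circ A+e\,\beta\circ M=0.
\end{equation}
A relation $\sum_{j=0}^kc_j\lambda_{I_j}=0$ on $U$, with resonant triples and nonzero coefficients, is {\bf tight} if $k=1$, or if $k=2$ and the $q_{I_j}$ are not all parallel.

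\begin{lemma}\label{lem:tight}
The resonant forms can be rescaled by positive constants and written $\lambda_I=\alpha_I+t_I\beta_I$ as above, in such a way that the following holds for every tight relation and every small enough deformation.
The $t_{I_j}$ have a common value $t$ and the shifts $e_{I_j}$ have a common value $e$.
Moreover, either all the ratios $c_i/c_j$ are rational, or $t$ is quadratic and $e=0$.
\end{lemma}

\begin{proof}
We first absorb the coefficients and consider a tight relation $\sum\lambda_j=0$.

\step{Value spaces}
The $\lambda_j$ have the same value space.
This is clear for $k=1$.
For $k=2$, say that $q_{I_0}$ and $q_{I_1}$ are not parallel.
A rational form on $U$ which comes from both $P_{I_0}$ and $P_{I_1}$ vanishes on these two vectors, hence on $E$, hence on its hull $U$.
The two planes are thus independent in $U^*$.
Consequently $\lambda_0$ and $\lambda_1$ take their values independently on $U_\Q$, and the value space of $\lambda_2$ is the sum of theirs.
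All three have dimension two, so they are equal.

\step{Shifts}
Assume that this space is $\Q+\Q t$, and write $\lambda_j=\alpha_j+t\beta_j$ with shift $e_j$.
Then $\sum\beta_j=0$ on $U$, and \eqref{eq:shift} gives $\sum e_j\,\beta_j\circ M=0$.
For small $A$, tightness ensures that the forms $\beta_j\circ M$ have rank at least $k$.
They satisfy only one relation up to a factor, so the $e_j$ are equal.

\step{Normalization}
Join two resonant triples if they occur together in a tight relation, and choose a spanning forest of this graph.
Scale the form at each root so that it takes the value $1$ on $\Q^n$.
Then scale the other forms successively so that, for each edge of the forest, its two ends have coefficients of equal absolute value in the relation defining it.
By the two previous steps, we can take the same $t$ on a whole component, and the shift is then constant on this component.

\step{Rationality}
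Consider any tight relation $\sum c_j\lambda_{I_j}=0$ with $c_0=1$, and assume that some $c_j$ is irrational.
By the first step, multiplication by each $c_j$ preserves $\Q+\Q t$.
Hence $t$ is quadratic and all the $c_j$ lie in $\Q(t)$.
Conjugating the relation on $U_\Q$ gives
$$\sum\bar c_j\bigl(\lambda_{I_j}+(\bar t-t)\beta_{I_j}\bigr)=0\quad\textrm{on }U.$$
Compose the original relation with $A$ and this one with $M$.
Since $\lambda_I\circ M=\theta\lambda_I\circ A$, we get
$$e\sum c_j\,\beta_{I_j}\circ M=0,\qquad(\bar t-t-\theta e)\sum\bar c_j\,\beta_{I_j}\circ M=0.$$
If $e$ were nonzero and small, the uniqueness of the relation between the forms $\beta_{I_j}\circ M$ would give $\bar c_j=c_j$ for all $j$.
Thus $e=0$.
\end{proof}

We keep this normalization.
For each $t$ that occurs, fix a $\Q$-linear map $\tau_t:\R\to\R$ with $\tau_t(1)=0$ and $\tau_t(t)=1$.
Thus $\tau_{t_I}(\lambda_I(z))=\beta_I(z)$ for rational $z$.
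Given a deformation, define for each resonant $I$ and each $z\in\Z^n$
$$b_{I,z}(u)=\lambda_I(z-\gamma-u)+e_I\bigl(\tau_{t_I}(\lambda_I(z-\gamma))-\beta_I(u)\bigr).$$
This is an affine function of $u\in W$, with linear part $-(\lambda_I+e_I\beta_I)$.
For small $\delta$ and almost every $u$, none of these numbers vanishes.
We then give each resonant site the sign of $b_{I,z}(u)$.

\begin{proposition}\label{prop:obstruction}
Let $1\leq R\leq\infty$.
Set $\varepsilon=\delta$ if $\theta=1$, and $\varepsilon=\delta+\delta^2R$ if $\theta=0$.
Assume that $\varepsilon$ is small enough and that (H) fails at $x$.
Then there are $k\geq2$ and resonant sites $(I_0,z_0),\ldots,(I_k,z_k)$ located in $B(x,\rho)$ such that:
\begin{itemize}
\item the forms $\lambda_{I_j}$ have rank $k$ on $W$;
\item $|b_{I_j,z_j}(u)|\leq C\varepsilon$ for all $j$;
\item if $k=2$, the three vectors $q_{I_j}$ are parallel.
\end{itemize}
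\end{proposition}

\begin{proof}
A site located in $B(x,\rho)$ has $z=x+Ax+O(1)$.
By \eqref{eq:shift},
\begin{align}
b_{I,z}(u)-a_{I,z}(w(x))&=\lambda_I(Ax)+e_I\beta_I(x+Ax)+O(\delta)\nonumber\\
&=(1-\theta)e_I\beta_I(Ax)+O(\delta)=O(\varepsilon).\label{eq:error}
\end{align}
For each resonant site in $B(x,\rho)$, let $f_j$ be its function $a_{I,z}$ multiplied by its sign.
By \eqref{eq:error}, $f_j(w(x))\geq-C\varepsilon$.

The points of $Z$ are at bounded distance from $U$, so they fall into finitely many classes modulo $U\cap\Z^n$.
Up to translation by this lattice, there are thus finitely many possible systems $(f_j)$, and $w(x)$ lies in a fixed compact set.
By compactness, for $\varepsilon$ small there is $w^*$ within $\eta/2$ of $w(x)$ such that $f_j(w^*)\geq0$ for all $j$.

If the system $f_j>0$ had a solution, it would have solutions arbitrarily close to $w^*$ by convexity, and (H) would hold at $x$.
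By Motzkin's transposition theorem \cite[\S7.8]{Schr}, some nontrivial nonnegative combination of the $f_j$ is therefore a nonpositive constant.
Evaluating at $w^*$ shows that this constant is zero.
Take such a combination with minimal support, say $\sum_{j=0}^kc_jf_j=0$ with $c_j>0$.
These $f_j$ all vanish at $w^*$, so by minimality their linear parts have rank $k$.
Also $k\geq1$, since no $f_j$ is constant.
The ratios of the $c_j$ range over a finite set, and \eqref{eq:error} gives
$$0<\sum c_j|b_{I_j,z_j}(u)|\leq C\varepsilon\sum c_j.$$
Hence each $|b_{I_j,z_j}(u)|$ is at most $C\varepsilon$.

It remains to check that the relation between the linear parts is not tight.
If it were, Lemma~\ref{lem:tight} would give a common $t$ and a common $e$, and either $e=0$ or the $c_j$ could be taken rational.
In both cases the linear relation satisfied by the functions $a_{I_j,z_j}$ would also be satisfied by the $b_{I_j,z_j}$; in the second case, apply $\tau_t$ to its constant term and to its linear part on $U_\Q$.
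This would give $\sum c_j|b_{I_j,z_j}(u)|=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}(b) and (c)]
Fix a deformation and a finite $R$ with $\varepsilon$ small, and choose $u$ uniformly at random in the unit ball of $W$.
We bound the probability that (H) fails.

Consider a tuple as in Proposition~\ref{prop:obstruction}.
Among its functions $b_{I_j,z_j}$, some $k$ have linear parts which are independent, uniformly for small $\delta$.
The probability that they are all $O(\varepsilon)$ is thus $O(\varepsilon^k)$.
Whatever $u$ is, the $z_j$ lie at bounded distance from $E_A$ and from each other, so there are $O(R^2)$ possible tuples.
Those with $k\geq3$ contribute $O(\varepsilon^3R^2)$.

For $k=2$, we count the tuples of functions instead.
The function $b_{I,z}$ only depends on $\alpha_I(z)$ and $\beta_I(z)$, which lie in fixed discrete groups.
By \eqref{eq:error} it is bounded on sites, so $\beta_I(z)$ leaves $O(1)$ choices for $\alpha_I(z)$.
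There are $O(R)$ choices for $\beta_{I_0}(z_0)$.
Each of them confines $x$ to a bounded neighborhood of a segment of length $O(R)$ which makes an angle $O(\delta)$ with $q_{I_0}$.
Since the $q_{I_j}$ are parallel, the pair $(\beta_{I_1}(z_1),\beta_{I_2}(z_2))$ is then confined to a bounded neighborhood of a segment of length $O(\delta R)$.
It takes $O(1+\delta R)$ values.

Altogether, (H) fails with probability at most
\begin{equation}\label{eq:proba}
C\bigl(\varepsilon^3R^2+\varepsilon^2R(1+\delta R)\bigr).
\end{equation}
When this is less than $1$, Proposition~\ref{prop:repair} gives an $r$-legal patch on $B(0,R)$ at bounded distance from $E_A$.
Hence $\Phi_r(R)\geq\delta R-C$.

In case (b), there are deformations with $\theta=0$ of every small norm.
Take $\delta=cR^{-5/6}$.
Then $\varepsilon\sim c^2R^{-2/3}$ and \eqref{eq:proba} tends to $Cc^6$, which is less than $1$ for $c$ small.

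In case (c), the norms of the deformations with $\theta=1$ form a semialgebraic set which accumulates at $0$, so they fill an interval $(0,\delta_0)$.
Take $\delta=cR^{-2/3}$.
Then \eqref{eq:proba} tends to $2Cc^3$, and we conclude in the same way.
\end{proof}

Corollary~\ref{cor:char} follows at once.

\section{Rank at most four}\label{sec:four}

In rank at most four, the obstructions of Proposition~\ref{prop:obstruction} do not exist, so that we can tile the whole plane.

\begin{proof}[Proof of Theorem~\ref{th:four}]
Clearly (iii) implies (ii).
Also (ii) implies (i), because a period of a tiling with bounded fluctuation lifts to an integer vector of $E$.
If $E$ is determined to first order, then (iv) holds, and so does (iii) by Theorem~\ref{th:all}(a).
It thus suffices to show that (i) and (iv) fail when $E$ is not determined to first order, and that $E$ is quadratic when (iv) holds.

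\step{Tilings}
For a resonant $I$, the forms of $P_I$ cut out in $U$ a rational subspace $L_I$ of codimension two which contains $q_I$.
Since $E$ is irrational, no rational line contains $q_I$.
Hence there is no resonant triple if $\dim U=3$.
If $\dim U=4$ and $q_I$ is parallel to $q_J$, then $L_I=L_J$, so that $\lambda_I$ and $\lambda_J$ are proportional on $U$.

As $\dim W\leq2$, the conclusion of Proposition~\ref{prop:obstruction} is therefore impossible.
Propositions~\ref{prop:repair} and~\ref{prop:obstruction}, with $R=\infty$, show that {\em every plane $E_A$ which has the subperiods of $E$ and is close enough to $E$ is followed at bounded distance by an $r$-legal tiling}.
If $E_A$ is rational, this tiling can be chosen periodic.
Indeed, for $m\in E_A\cap\Z^n$,
$$b_{I,z+m}-b_{I,z}=(\lambda_I+e_I\beta_I)(m)=0.$$
Thus (i) and (iv) both fail as soon as $E$ is a limit of rational planes of $U$ which have its subperiods.

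\step{Rational planes}
This is the case if $\dim U=3$, so let $\dim U=4$.
Let $P_1,\ldots,P_\ell$ be the distinct planes of $U^*$ which come from resonant triples, with forms $\lambda_1,\ldots,\lambda_\ell$.
Since a rational plane is recovered from $\lambda_j$ as its rational hull, these forms are pairwise independent.
Their directions $q_j$ are pairwise non-parallel by the previous step.
We look for rational planes whose annihilator in $U^*$ meets every $P_j$.

If $\ell\leq2$, complete the $\lambda_j$ into a basis of the annihilator of $E$, and approximate this basis by rational forms, taken in $P_j$ for $\lambda_j$.
This gives the planes we want.

If $\ell\geq3$, then each $\lambda_j$ with $j\geq3$ satisfies a tight relation with $\lambda_1$ and $\lambda_2$.
By Lemma~\ref{lem:tight}, $\lambda_j=\alpha_j+t\beta_j$ with the same $t$ for all $j$.
Let $F_s\subset U$ be the plane defined by $\alpha_1+s\beta_1=\alpha_2+s\beta_2=0$, so that $E=F_t$.
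If all these relations have rational coefficients, then every $\alpha_j+s\beta_j$ vanishes on $F_s$, and rational values of $s$ give the planes we want.
Otherwise $t$ is quadratic, and all the shifts of any small deformation vanish.
By \eqref{eq:shift}, $\lambda_1\circ A=\lambda_2\circ A=0$, that is, $A=0$.
In this last case $E$ is determined to first order and is defined over $\Q(t)$.
\end{proof}

Since $\mathcal T(\gamma)$ is repetitive, the periodic tilings found above can be required to have exactly the same patterns of radius $r$ as $\mathcal T(\gamma)$.

For $n=4$, condition (iv) has the global meaning that it has in \cite{BF17}.
Indeed, it forces $U=\R^4$ and $\ell\geq3$.
Scale the forms so that $\lambda_1+\lambda_2+\lambda_3=0$.
The planes whose annihilator meets $P_1$, $P_2$ and $P_3$ are then exactly the $F_s$, $s\in\R\cup\{\infty\}$.
Meeting $P_4$ is a rational equation of degree at most two in $s$, which leaves only $E$ and its conjugate.

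\begin{proof}[Proof of Corollary~\ref{cor:degree}]
The upper bound is a degree count, as in \cite{KK}.
By Corollary~\ref{cor:char}, $E$ is an isolated complex point of a rational linear section of the Grassmannian, and so are its conjugates.
By B\'ezout's theorem their number is at most the degree of the Grassmannian of planes in $\mathbb C^n$, which is the stated number \cite{Ful}.

For the lower bound, let $p$ be a prime and consider the plane of the points $(x,y,ax+by,cx+dy)$ with $(a,b,c,d)=(\sqrt p,1,1,1+\sqrt p)$.
Its four subperiods read
$$b=1,\qquad c=1,\qquad ad-bc=(p-2)b+d,\qquad ad-bc=a+(p-1)c.$$
They reduce to $b=c=1$, $d=a+1$ and $a^2=p$, so they determine it to first order.
Now take the plane with coordinates $x$, $y$, and the above two coordinates for each of $\lfloor n/2\rfloor-1$ distinct primes.
Add the coordinate $x+y$ if $n$ is odd.
This plane is nondegenerate, is determined to first order, and has degree $2^{\lfloor n/2\rfloor-1}$.
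\end{proof}

The same example shows that the rank cannot be raised in Theorem~\ref{th:four}.
Take the above plane of $\R^4$ for $p=2$, and add a fifth coordinate $\xi x+\xi'y$ with $\xi,\xi'$ algebraically independent.
The new triples are free, so the resulting plane $E$, of rank five, violates (iv).
Consider a periodic $r$-legal tiling.
It follows a rational plane $F$, which is close to $E$ for large $r$ by \eqref{eq:lip}.
The walks $(z_k)$ of Section~\ref{sec:enough} show that $F$ has the subperiods of $E$.
Projecting onto $\R^4$ gives a contradiction for large $r$, so $E$ satisfies (i).

\section{Weak but not uniform local rules}\label{sec:example}

In this section we prove Theorem~\ref{th:example}.
We build a plane whose subperiods leave a one-parameter family $(F_s)$ of slopes.
Local rules force certain words read on a legal tiling to be exactly Sturmian, as happens for octagonal tilings in \cite{Katz}.
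Coincidences between these words then fix $s$.
We state two lemmas, deduce the theorem, and prove the lemmas at the end.

Let $t=2^{1/27}$.
Let $U=\R^{54}$, with coordinates $X_0,\ldots,X_{26},Y_0,\ldots,Y_{26}$, and let $F_s$ be the plane parametrized by $X_i=s^ix$, $Y_i=s^iy$.
Restriction to $F_t$ identifies the rational forms on $U$ with $\Q(t)^2$.
In particular, the hull of $F_t$ is $U$.
For a polynomial $Q=\sum Q^{(i)}T^i$ of degree less than $27$, write $Q(X)=\sum Q^{(i)}X_i$, and likewise $Q(Y)$.

A {\bf couple} is a pair $(f,g)$ of independent rational forms on $U$ which are proportional on every $F_s$.
On $F_t$ we have $g=\kappa f$, where the {\bf ratio} $\kappa$ is irrational.
A {\bf block} is a triple $(Q_0,Q_1,Q_2)$ of linearly independent integer polynomials of degree less than $27$ such that $Q_0Q_1+Q_1Q_2+Q_2Q_0$ is nonzero and vanishes at $t$.
This polynomial has degree less than $54$, so $t$ is a simple root of it.
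Hence, for $s$ near $t$,
\begin{equation}\label{eq:break}
\sum_i\frac1{Q_i(t)}=0\qquad\textrm{and}\qquad\Bigl|\sum_i\frac1{Q_i(s)}\Bigr|\geq c\,|s-t|.
\end{equation}

\begin{lemma}\label{lem:blocks}
There is a finite set of blocks with the following property.
For any $C$ and any real $s\neq t$ close enough to $t$, one of these blocks satisfies no relation $\sum h_iQ_i(s)=0$ with $h\in\Z^3$ and $0<|h|\leq C/|s-t|$.
\end{lemma}

\begin{lemma}\label{lem:embed}
Given finitely many couples whose forms span $U^*$, there is a rational linear embedding $U\subset\R^n$ such that:
\begin{itemize}
\item $F_t$ is nondegenerate and has no rational triple;
\item the planes $P_I$ of its resonant triples, restricted to $U$, are exactly the planes spanned by the couples;
\item each couple takes every value of $\Z^2$ on $U\cap\Z^n$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:example}]
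A {\em link} consists of three couples $(f,g)$, $(f',g')$ and $(f+f',g+g')$ with the same ratio, where $f$ and $f'$ are independent on $F_t$.
We take the links generated by the following pairs of couples:
\begin{itemize}
\item $(X_i,X_{i+1})$ and $(Y_0,Y_1)$, for $0\leq i<26$;
\item $(X_0,X_1)$ and $(Y_i,Y_{i+1})$, for $0\leq i<26$;
\item $(Q_i(X),Q_j(X))$ and $(Q_i(Y),Q_j(Y))$, for each block of Lemma~\ref{lem:blocks} and $ij\in\{01,12,20\}$.
\end{itemize}
Apply Lemma~\ref{lem:embed} to all their couples, set $E=F_t$, and choose a regular $\gamma\in W$.
Every $F_s$ has the subperiods of $E$, so $E$ is not determined by them.

Let $\eta$ be small, let $r$ be large, and consider an $r$-legal tiling with phase $\varphi:E\to W$.
Constants below depend neither on $r$ nor on the tiling.
Smoothing $\varphi$ at scale $1$ gives an $O(\eta)$-Lipschitz map $\tilde\varphi$ within $O(\eta)$ of $\varphi$.
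The surface $y(x)=x+\tilde\varphi(x)$ is at bounded distance from the lift.

\step{Words}
Consider one of our couples $(f,g)$, with ratio $\kappa$.
The form $\lambda=g-\kappa f$ is a multiple of some $\lambda_I$ on $U$.
For $k\in\Z$, the level set $f(y(x))=k$ is a connected curve, and any $x$ with $f(y(x))=k+O(1)$ is at bounded distance from it.
For such an $x$, set
$$N(k)=\lfloor\kappa k+\lambda(\varphi(x))\rfloor=g(y(x))+O(1).$$
This does not depend on $x$.
Indeed, for $l\in\{N(k),N(k)+1\}$ there is $z\in U\cap\Z^n$, at bounded distance from $y(x)$, with $(f,g)(z)=(k,l)$.
The number $\lambda(z-\varphi(x))=l-\kappa k-\lambda(\varphi(x))$ is nonzero by regularity.
By Lemma~\ref{lem:sign}, its sign does not change when $x$ moves by at most $1$.

\step{Planarity}
Let $N,N',N''$ be the functions of the three couples of a link.
The map $(f,f')\circ y$ is a small Lipschitz perturbation of a linear isomorphism, so it is onto.
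Evaluating the three functions at a point where it equals $(k,k')$ gives
$$N''(k+k')-N(k)-N'(k')\in\{0,1\}\qquad\textrm{for all }k,k'\in\Z.$$
In particular $N''$ has bounded increments, and $N''(k_1+k')-N''(k_2+k')$ is within $1$ of $N(k_1)-N(k_2)$.
Apply a translation invariant mean in $k'$.
If $\kappa'$ is the mean increment of $N''$, we get $|N(k_1)-N(k_2)-\kappa'(k_1-k_2)|\leq1$.
There is thus $\nu\in\R$ such that
\begin{equation}\label{eq:sturm}
N(k)\leq\kappa'k+\nu\leq N(k)+1\qquad\textrm{for all }k.
\end{equation}
The same holds for $N'$, with the same slope $\kappa'$.
It follows that $g-\kappa'f=\nu+O(1)$ on the surface, and that $\kappa'=\kappa+O(\eta)$.

The first two families of links now show that all the couples $(X_i,X_{i+1})$ and $(Y_i,Y_{i+1})$ have one and the same slope $s=t+O(\eta)$.
The lift thus stays within distance $O(1)$ of a translate of $F_s$.
It remains to prove that $s=t$.
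Assume that $\delta=|s-t|>0$.

\step{Coincidences}
Fix a block.
For $ij\in\{01,12,20\}$, let $\lambda_{ij}$, $N_{ij}$ and $\nu_{ij}$ be attached to the couple $(Q_i(X),Q_j(X))$.
Its slope is $Q_j(s)/Q_i(s)$.
For $k\in\Z^3$, $m=\pm1$ and $x\in E$, set
$$A_{ij}=\frac{k_j+m-\lambda_{ij}(\varphi(x))}{Q_j(t)}-\frac{k_i}{Q_i(t)},\qquad
B_{ij}=\frac{k_j+m-\nu_{ij}}{Q_j(s)}-\frac{k_i}{Q_i(s)}.$$
The forms $\lambda_{ij}/Q_j(t)$ add up to zero, so \eqref{eq:break} gives $\sum A_{ij}=0$.
The sum $\Sigma=\sum B_{ij}$ does not depend on $k$, and by \eqref{eq:break} we can choose $m$ so that $|\Sigma|\geq c\delta$.

Suppose that for some $k$, both $B_{01}$ and $B_{12}$ have the sign of $\Sigma$ and absolute value less than $c\delta/2$.
Then $B_{20}$ also has the sign of $\Sigma$.
Choose $x$ such that $Q_0(X)$ equals $k_0$ at $y(x)$.
Since $B_{01}$ and $B_{12}$ are bounded, $Q_1(X)$ and $Q_2(X)$ equal $k_1+O(1)$ and $k_2+O(1)$ at $y(x)$.
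All three numbers $N_{ij}(k_i)$ can thus be computed at $x$.
Therefore $Q_j(t)A_{ij}$ is positive if $k_j+m>N_{ij}(k_i)$ and negative otherwise.
By \eqref{eq:sturm}, the same is true of the nonzero number $Q_j(s)B_{ij}$.
As $Q_j(s)$ and $Q_j(t)$ have the same sign, the three $A_{ij}$ have the sign of $\Sigma$.
This contradicts $\sum A_{ij}=0$.

Hence the subgroup of $\R^2$ generated by
$$g_0=\frac{(-1,0)}{Q_0(s)},\qquad g_1=\frac{(1,-1)}{Q_1(s)},\qquad g_2=\frac{(0,1)}{Q_2(s)}$$
misses an open square of side $c\delta/2$.
Its closure is either a family of equidistant parallel lines or a lattice.
In both cases it lies on parallel lines with spacing at least a constant times $\delta$; for a lattice, take the lines directed by a shortest vector.
So there is a nonzero linear form of norm $O(1/\delta)$ which takes integer values $h_i$ at the $g_i$.
Since $\sum Q_i(s)g_i=0$, we get $\sum h_iQ_i(s)=0$ with $0<|h|\leq C/\delta$.

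This holds for every block, which contradicts Lemma~\ref{lem:blocks} for $\eta$ small.
Thus $s=t$, and $E$ has weak local rules.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Let $S_0,S_1,S_2$ be independent integer polynomials of degree less than $27$ such that $S_0S_2-S_1^2$ is a nonzero multiple of $T^{27}-2$.
Then $(S_1+S_2,S_0+S_1,-S_1)$ is a block which generates the same group of polynomials.
We may thus work with such triples $(S_i)$.

\step{Degree}
We claim that, for any distinct $s_1,s_2,s_3\in\mathbb C$, some such triple has $\det(S_i(s_j))\neq0$.
Consider the triples $S_i=za^i \bmod (T^{27}-2)$, where $z$ and $a$ are complex polynomials of degree less than $27$.
The Lagrange polynomials at the roots of $T^{27}-2$ form a basis of these polynomials, so three of them satisfy $\det(L_i(s_j))\neq0$.
For $z=L_1+L_2+L_3$ and $a=L_1+2L_2+3L_3$, the $S_i$ span the same space as the $L_i$, and thus $\det(S_i(s_j))\neq0$.
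For $z=1$ and $a=T^{26}$, we have $S_0S_2\neq S_1^2$.
Both conditions are Zariski open in $(z,a)$, so some integer pair satisfies both.
This proves the claim.

By Hilbert's basis theorem, finitely many triples suffice for all $(s_1,s_2,s_3)$.
If $s$ satisfies a nontrivial integer relation for each of them, then $s$ is algebraic and cannot have three distinct conjugates.
It has degree at most two.

\step{Height}
Add the triple $(T^9,2,2T^{18})$, and let $\delta=|s-t|$.
A relation of size $O(1/\delta)$ for this triple shows that $s^9$ has Mahler measure $O(1/\delta)$.
Since $s$ has degree at most two, its minimal polynomial then has height $H=O(\delta^{-2/9})$.
By a theorem of Schmidt \cite[Ch.~VIII]{Schm}, for a real algebraic $t$ and any $\epsilon>0$, only finitely many algebraic numbers $s$ of degree at most two satisfy $|s-t|<H^{-3-\epsilon}$.
Hence $\delta\geq cH^{-4}\geq c'\delta^{8/9}$, which is false for small $\delta$.
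\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
For each couple, with span $P$, we take a group of three coordinates $h$, $h+f_1$, $h+f_2$, where $h\in U^*$ and $f_1,f_2\in P$ are rational parameters.
We choose all the parameters generically, that is, in a finite intersection of nonempty Zariski open sets.
The coordinates then span $U^*$ and are pairwise independent on $F_t$.
Each group is a resonant triple with plane $P$.

Any other triple is free.
Indeed, this means that three $2\times2$ determinants with values in $\Q(t)$ are independent over $\Q$, which is a Zariski open condition.
It only depends on the rational span of the three coordinates.
For suitable parameters, this span is that of $f,h,h'$, where $f$ is a nonzero form of one of the couples and $h,h'$ are arbitrary rational forms.
Choose a basis of $\Q(t)^2$ in which $f=(1,0)$, and take $h=(0,1)$ and $h'=(t,t^2)$.
The determinants are $1$, $t^2$ and $-t$, so the condition is nonempty.

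Finally, multiplying all the coordinates by a suitable integer makes $U\cap\Z^n$ contain any prescribed finite set of rational points.
This gives the last property.
\end{proof}

\end{document}
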